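# Uniform asymptotics and the vacuum front for the defocusing nonlinear Schrödinger equation with step-like data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the defocusing nonlinear Schrödinger (NLS) equation that join a plane wave at $x=-\infty$ to zero at $x=+\infty$ have three asymptotic sectors. We find their leading long-time behavior, in modulus and phase, uniformly for $x\in\mathbb R$, including both transitions between the sectors. The data need one moment and no smoothness. Where the rarefaction wave meets the vacuum, the solution has size $\sqrt{\log t/t}$ on the spatial scale $\sqrt{t\log t}$, and its rescaled modulus converges to an elementary profile that is the same for all data. An example shows that this law fails if the moment is lowered. The proofs replace local parametrices by two dual one-sided estimates for the Riemann–Hilbert problem.

## 1. Introduction

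This paper concerns the large $t$ behavior of solutions of

$$iu_t+u_{xx}-2|u|^2u=0,\qquad u(x,0)=u_0(x),\tag{1.1}$$

whose initial data connect a plane wave to the vacuum. Fix $\alpha>0$ and $\beta\in\mathbb R$. Our only assumption is

$$u_0(x)=\alpha e^{2i\beta x}\mathbf 1_{x<0}+q(x),\qquad (1+|x|)q\in L^1(\mathbb R)\cap L^2(\mathbb R).\tag{1.2}$$

Fromm, Lenells and Quirchmayr [10] showed that the lines $x/t=4\beta-2\alpha$ and $x/t=4\beta+4\alpha$ separate three sectors. From left to right, these contain a modulated plane wave, a rarefaction wave, and decaying radiation. Their formulas hold away from the two lines, for data with eight moments and three or four derivatives. We obtain the leading term for all $x$, under (1.2) alone.

A new regime appears at the second line. As this line is approached, the amplitude in the middle sector tends to zero, while the coefficient of $t^{-1/2}$ in the right sector tends to infinity. We prove that

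$$\lim_{t\to\infty}\sqrt{\frac t{\log t}}\;\Big|u\big(4(\alpha+\beta)t+y\sqrt{t\log t},\,t\big)\Big|=\max\bigg\{\frac{\sqrt{y^2+3/\pi}-y}{12},\ \frac1{4\sqrt\pi}\bigg\}.\tag{1.3}$$

The limit does not depend on $\alpha$, $\beta$ or $q$.

Section 2 contains six theorems.

- Theorem 2.1 constructs the solution for data satisfying (1.2).
- Theorem 2.2 gives one formula for the middle sector and the whole transition to the vacuum.
- Theorems 2.3 and 2.4 treat the right sector and the closed left sector.
- Theorem 2.5 combines these into a statement on the whole line.
- Theorem 2.6 establishes (1.3) and shows that the power of the $L^1$ weight in (1.2) is optimal for it.

### 1.1. Relation to earlier work

The analysis in [10] uses the steepest descent method of Deift and Zhou [4]. Pure steps between two plane waves were treated by Jenkins [13] and by Wang and Yan [16].

The closest work on the transitions is that of Fan, Wang and Zhang [9], who assume eight moments and four derivatives. For $\alpha=1$, $\beta=0$ and $\xi=x/t$, they consider three windows:

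$$|\xi+2|<Ct^{-2/3},\qquad 0<4-\xi<Ct^{-\epsilon}\ \ (\epsilon<\tfrac12),\qquad C<(\xi-4)\sqrt{t/\log t}<2^{-3/4}.$$

They give formulas of Painlevé XXXIV type in the first two, and a theta function expression with a remainder stated as $O(1)$ in the third. The region between the last two windows, which contains $\xi=4$, is left open in [9, Remark 1.3].

Theorem 2.2 covers that region and both neighboring windows. It also shows that the modulus has no elliptic oscillation there at leading order. The scale $\sqrt{t\log t}$ already appears in [9], and $g$-functions on such logarithmic scales go back to Deift, Venakides and Zhou [3].

Our gain is in the range and in the hypotheses. For their smoother data, [10] inside the sectors and [9] in its first window give smaller remainders than ours. In particular, we do not recover the $t^{-1}$ term of [10] in the middle sector.

The method has several sources. Dual extremal problems in Hardy spaces are central to the work of Widom [17] and of Volberg and Yuditskii [15]. Grudsky and Rybkin [11] used positivity and Hankel operators for step-like KdV data. The multipliers in Section 4 are modeled on the Devinatz–Widom criterion for Toeplitz operators [6]. Estimating oscillatory jumps on the real line follows [5, 8]. Compactness is also used to identify a local limit in [1].

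### 1.2. Organization of the paper

Theorem 2.1 is proved in Section 3. Section 4 develops the estimates on which the asymptotic results rest. Sections 5–9 prove the other five theorems in order. The appendix collects bounds for a Cauchy integral.

### 1.3. Notation

We write $H^2$ and $H^\infty$ for the Hardy spaces of $\mathbb C_+$, and $P$ for the orthogonal projection of $L^2(\mathbb R)$ onto the complement of $H^2$. Boundary values are taken from above, and $\|\cdot\|$ is the $L^2$ norm. We often use that $\int h_1h_2\,dk=0$ for $h_1,h_2\in H^2$. For an interval $I$, set

$$[f]_I=|I|^{1/3}\|f'\|_{L^{3/2}(I)}.$$

This seminorm is scale invariant and bounds the oscillation of $f$ on $I$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the initial data, but not on $x$ or $t$. The Pauli matrices are $\sigma_j$.

## 2. Main results

If $u$ solves NLS, so does $\alpha e^{2i\beta x-4i\beta^2t}u(\alpha(x-4\beta t),\alpha^2t)$. We therefore take $\alpha=1$ and $\beta=0$ from now on.

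### 2.1. Eigenfunctions and reflection coefficient

Let $\lambda=\sqrt{k^2-1}$, with $\lambda\sim k$ in $\mathbb C_+$. The system

$$\phi_x=\begin{pmatrix}-ik&u_0\\ \bar u_0&ik\end{pmatrix}\phi$$

has a vector solution $\phi\sim e^{-i\lambda x}(1,\,i(k-\lambda))^T$ at $-\infty$ and a matrix solution $\Phi\sim e^{-ikx\sigma_3}$ at $+\infty$. For real $k$ put

$$(a,b)^T=\Phi^{-1}\phi,\qquad r=-b/a,\qquad w=1-|r|^2 .$$

This is the reflection coefficient of [10].

**Definition.** A function $r\in C(\mathbb R)\cap C^1(\mathbb R\setminus\{\pm1\})$ is *admissible of order* $\gamma>0$ if:

1. $|r|=1$ on $[-1,1]$ and $|r|<1$ elsewhere;
2. $r\in W^{1,2}(\{|k|>2\})$;
3. $|r'|\lesssim|k^2-1|^{-1/2}$ for $|k|\le3$;
4. $w\asymp(k^2-1)^\gamma$ and $|w'|\lesssim w/(k^2-1)$ for $1<|k|\le3$.

### 2.2. Solution of the Cauchy problem

Let $\theta=kx+2k^2t$ and $R=re^{2i\theta}$. The Riemann–Hilbert (RH) problem asks for a matrix $m$ such that the entries of $m-\mathbb I$ lie in $H^2(\mathbb C_\pm)$ and

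$$m_+=m_-\begin{pmatrix}w&\bar R\\-R&1\end{pmatrix}\quad\text{on }\mathbb R.\tag{2.1}$$

We use the reconstruction formula $u=2i\lim_{k\to i\infty}km_{12}$ in the form

$$\overline{u(x,t)}=-\frac1\pi\int_{\mathbb R}R\,m_{22,+}\,dk.\tag{2.2}$$

The integral is improper for $t>0$. For $t=0$, the term $\int R\,dk$ is a Fourier transform in $L^2$.

**Theorem 2.1** (Solution of the Cauchy problem).

(a) *If (1.2) holds, then $r$ is admissible of order $1/2$.*

(b) *For every admissible $r$, the RH problem has a unique solution. The function $u$ belongs to $C([0,\infty);L^2_{\rm loc})$, is continuous for $t>0$, and solves NLS there in the sense of distributions.*

(c) *Under (1.2), $u(\cdot,0)=u_0$. If $q_n\to q$ in the norm of (1.2), then $u_n\to u$ locally uniformly for $t>0$.*

*Proof.* See Section 3. ∎

Thus $u$ is the limit of the classical solutions of [10], and agrees with them for their data.

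### 2.3. Long-time asymptotics

In Theorems 2.2–2.5, $r$ is admissible of order $\gamma$. For data satisfying (1.2), take $\gamma=1/2$. With $\xi=x/t$ and $\eta>0$, the sectors

$$\mathcal L:\ \xi\le-2,\qquad \mathcal M:\ -2\le\xi\le4+\eta,\qquad \mathcal R:\ \xi\ge4+\eta$$

cover the half-plane $t>0$.

The leading terms in $\mathcal L$ and $\mathcal M$ have the same form. Given an interval $G=(E_-,E_+)=(\kappa-A,\kappa+A)$ and a point $k_0\ge E_+$, let $X=\sqrt{(k-E_-)(k-E_+)}$, with $X\sim k$ in $\mathbb C_+$. Define

$$\ell(k)=\frac{X(k)}{\pi i}\int_{\mathbb R}\frac{f(s)\,ds}{X(s)(s-k)},\qquad 
f=\begin{cases}\log w&\text{on }(-\infty,k_0)\setminus G,\\ i(2\theta+\arg r)&\text{on }G,\\0&\text{on }(k_0,\infty),\end{cases}\tag{2.3}$$

with any continuous branch of $\arg r$. Then $\ell(\infty)=i\varphi$, and we set

$$U=-Ae^{-i\varphi},\qquad \varphi=2\theta(\kappa)+2tA^2+\frac1\pi\int_G\frac{\arg r}{|X|}\,ds+\frac1\pi\int_{(-\infty,k_0)\setminus G}\frac{\log w}{X}\,ds.\tag{2.4}$$

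#### 2.3.1. Asymptotics in $\mathcal M$

In $\mathcal M$ we choose

$$\nu=\frac\gamma{2\pi}\log^+\frac1{|\xi-4|+t^{-1/2}},\qquad A=\max\bigg\{\frac{4-\xi+\sqrt{(4-\xi)^2+24\nu/t}}{12},\ \sqrt{\frac\nu{2t}}\bigg\},\tag{2.5}$$

$$E_-=\min\{-1,\,-\xi/4-A\},\qquad k_0=E_+=E_-+2A.$$

**Theorem 2.2** (The middle sector and the transition to the vacuum). *There is an $\eta>0$ such that, as $t\to\infty$, uniformly in $\mathcal M$,*

$$u=U\Big(1+O\big((tA^2)^{-1/3}\big)\Big).$$

*Proof.* See Section 5. ∎

The relative error is $O((\log t)^{-1/3})$ throughout $-2\le\xi\le4+t^{-1/4}$. We do not claim that this rate is optimal.

#### 2.3.2. Asymptotics in $\mathcal R$

Here we take $k_0=-\xi/4$, $t_*=t$, and

$$\ell(k)=\frac1{\pi i}\int_{-\infty}^{k_0}\frac{\log w(s)}{s-k}\,ds.$$

Put

$$\nu_0=-\frac{\log w(k_0)}{2\pi},\qquad \rho=R(k_0)\,t_*^{\,i\nu_0}\lim_{k\downarrow k_0}(k-k_0)^{2i\nu_0}e^{-\ell(k)},\tag{2.6}$$

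$$V(\rho)=-\sqrt{\nu_0/2}\,\exp i\Big(\frac\pi4+\arg\Gamma(i\nu_0)-\nu_0\log8-\arg\rho\Big).\tag{2.7}$$

Since $|\rho|=|r(k_0)|$ determines $\nu_0$, this defines a continuous function $V$ on the open unit disk, with $V(0)=0$.

**Theorem 2.3** (The right sector). *For every $\eta>0$, $u=t^{-1/2}V(\rho)+o(t^{-1/2})$ uniformly in $\mathcal R$.*

*Proof.* See Section 6. ∎

#### 2.3.3. Asymptotics in $\mathcal L$

Here we take

$$G=(-1,1),\qquad k_0=\frac{\sqrt{\xi^2+32}-\xi}8,\qquad t_*=\frac{t\,(2k_0^2+1)}{2k_0\sqrt{k_0^2-1}},$$

and define $\ell$, $U$ and $\rho$ by (2.3), (2.4) and (2.6). Let $\sigma_t=\min\{1,|\xi+2|+t^{-2/3}\}$.

**Theorem 2.4** (The closed left sector). *As $t\to\infty$, uniformly in $\mathcal L$,*

$$u=U+O\big(t^{-1/2}\sigma_t^{-1/4}\log^3(3/\sigma_t)\big).\tag{2.8}$$

*For every $\eta>0$, uniformly for $\xi\le-2-\eta$,*

$$u=U\bigg(1-\frac1{\sqrt{t_*}}\Big(\operatorname{Re}V(\rho)+\frac{ik_0}{\sqrt{k_0^2-1}}\operatorname{Im}V(\rho)\Big)\bigg)+o(t^{-1/2}).\tag{2.9}$$

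*Proof.* See Section 7. ∎

**Remark** (Matching). The two definitions of $U$ agree at $\xi=-2$. For $\xi\le3$, $U$ is exactly the leading term in [10, Theorems 2.3 and 2.4].

### 2.4. Uniform asymptotics and the vacuum front

Let $u_{\rm as}=U$ for $\xi\le4+t^{-1/4}$. For larger $\xi$ let $u_{\rm as}=t^{-1/2}V(\rho)$, with $\rho$ as in Section 2.3.2.

**Theorem 2.5** (Asymptotics on the whole line).

$$\lim_{t\to\infty}\ \sup_{x\in\mathbb R}\frac{|u(x,t)-u_{\rm as}(x,t)|}{|u_{\rm as}(x,t)|+t^{-1/2}}=0.$$

*Proof.* See Section 8. ∎

**Theorem 2.6** (The vacuum front).

(a) *Under (1.2), the limit (1.3) holds locally uniformly in $y$.*

(b) *Let $q(x)=\mathbf 1_{x<0}/((1-x)(2-x))$. Then $(1+|x|)q\in L^2$, and $(1+|x|)^sq\in L^1$ for every $s<1$. Formula (2.2) gives a solution with this initial datum, and at $y=0$ the limit in (1.3) equals $\sqrt3/(4\sqrt\pi)$.*

*Proof.* See Section 9. ∎

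## 3. Proof of Theorem 2.1

We quote two results.

**(F1)** If $u_0$ is smooth and $q$ has compact support, then (2.2) is a classical solution of (1.1) [10, Theorem 2.2].

**(F2)** If $r$ is a Schwartz function with $\sup|r|<1$, then (2.2) is a smooth solution of NLS. With $\rho$ as in Section 2.3.2, it satisfies $u=t^{-1/2}V(\rho)+o(t^{-1/2})$ uniformly in $x$. See [2, 5, 7]; the coefficient called $r$ in [7] is our $-r$.

### 3.1. The reflection coefficient for bounded $k$

Put

$$Q=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},\qquad B=i\lambda-ik\sigma_3+\sigma_1,\qquad v=(1,\,i(k-\lambda))^T.$$

Then $B^2=2i\lambda B$ and $Bv=0$. For $x\le0$ the function $F=e^{i\lambda x}\phi$ solves

$$F(x)=v+\int_{-\infty}^x\big(\mathbb I+D(x-y)B\big)Q(y)F(y)\,dy,\qquad D(y)=\int_0^ye^{2i\lambda s}ds.\tag{3.1}$$

Let $\operatorname{Im}k\ge0$ and $|k|\le3$. We have $|D(y)|\le y$, and an integration by parts gives $|\partial_kD(y)|\lesssim y|\lambda|^{-2}$. By Gronwall's inequality, $F$ is bounded and continuous in $k$. It is $C^1$ for $k\ne\pm1$, with $|\partial_kF|\lesssim|\lambda|^{-2}$. Also $|F_x|\lesssim|q(x)|+\int_{-\infty}^x|q|$, so $\|F_x\|_{L^1(\mathbb R_-)}\lesssim1$.

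For real $k$, the matrix $\Phi(0,k)$ is $C^1$ and lies in $SU(1,1)$, and $|\phi_1|^2-|\phi_2|^2$ is independent of $x$. Hence $|a|^2-|b|^2$ vanishes for $|k|\le1$ and equals $2\lambda(k-\lambda)>0$ for $|k|>1$. Since $\phi\ne0$, the continuous function $a$ has no real zero. Properties 1 and 4 follow, with $\gamma=1/2$, from

$$w=2\lambda(k-\lambda)/|a|^2\qquad(|k|>1).$$

For $\operatorname{Im}k>0$ we integrate the identity $\partial_x\det(\phi,\partial_k\phi)=2i\phi_1\phi_2$ and then integrate by parts:

$$\det(\phi,\partial_k\phi)\big|_{x=0}=2i\int_{-\infty}^0F_1F_2\,e^{-2i\lambda x}dx=O(|\lambda|^{-1}).$$

This bound extends to real $k\neq\pm1$ by continuity. As $-a^2r'=\det(\phi,\partial_k\phi)|_{x=0}+O(1)$, property 3 follows.

### 3.2. The reflection coefficient for large $k$

Let $k$ be real with $|k|>2$. With $\Pi=B/(2i\lambda)$, the kernel in (3.1) is $(\mathbb I-\Pi)+e^{2i\lambda(x-y)}\Pi$. The functions $\Pi-\operatorname{diag}(0,1)$ and $v-(1,0)^T$ are $O(1/k)$, as are their derivatives.

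Expand the $n$th Neumann term at $x=0$. The summand without exponentials contains $(\mathbb I-\Pi)Qv$, so it and its derivative are $O(C^n/(n!\,|k|))$. The other summands have coefficients bounded in $C^1$, multiplied by integrals

$$\int_{y_n<\dots<y_1<0}e^{2i\lambda\sum c_jy_j}\prod_jq_j(y_j)\,dy .$$

Here $q_j\in\{q,\bar q\}$, and $c_j\in\{0,\pm1\}$ are not all zero. Apply Plancherel's theorem in a variable with $c_j\ne0$ and Minkowski's inequality in the others. This bounds the $W^{1,2}$ norm by $C^n/(n-1)!$. The $C^1$ norm obeys the same bound by direct estimation.

The same argument applies to $\Phi$. Thus $a-1$ and $b$ lie in $W^{1,2}\cap C^1$ for $|k|>2$, which completes (a). Applied to differences, these estimates show that $q_n\to q$ implies

$$r_n\to r\quad\text{uniformly and in }W^{1,2}(\{|k|>2\}).\tag{3.2}$$

### 3.3. The inverse problem

Call a row vector symmetric if it equals $(Z_1,Z_2)$ in $\mathbb C_+$ and $(\overline{Z_2(\bar k)},\overline{Z_1(\bar k)})$ in $\mathbb C_-$. By the symmetry of the jump, every row solution is a complex linear combination of two symmetric ones. For symmetric rows, the RH problem reads

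$$Z_1=\bar Z_2-RZ_2\ \text{ on }\mathbb R,\qquad Z\in(\bar p,p)+H^2\times H^2,\tag{3.3}$$

where $p\in\mathbb C$. With $Z_2=p+h$, this is the equation $\bar h=P(R(p+h))$.

The Hankel operator $h\mapsto P(Rh)$ is compact, because $R$ is continuous and vanishes at infinity. If its norm were $1$, it would be attained at some $h\ne0$ that vanishes wherever $|r|<1$. This is impossible in $H^2$. Hence (3.3) and (2.1) are uniquely solvable, $Z=(\bar p,p)m_+$, and $m_+-\mathbb I\in L^2$ depends continuously on $R\in L^2\cap L^\infty$.

Write the integral in (2.2) as $\int R+\int R(m_{22,+}-1)$. The second term is continuous in $(x,t,r)$, with the topology (3.2) for $r$. The first is the conjugate of a free Schrödinger solution with $L^2$ data. For $t>0$, one integration by parts shows that it too is continuous in $(x,t,r)$. So (3.2) implies convergence of solutions in $C([0,T];L^2_{\rm loc})$ and locally uniformly for $t>0$.

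Approximating $r$ by functions as in (F2) proves (b). Approximating $u_0$ by data as in (F1) proves (c). ∎

## 4. One-sided estimates for the RH problem

From now on $|p|=1$ and $t$ is large. All estimates are uniform in $p$.

### 4.1. Gauges

When the limit exists, set

$$\mathcal I(f)=\lim_{y\to\infty}\operatorname{Re}\int\frac{y^2f(k)}{k^2+y^2}\,dk.$$

This equals $\operatorname{Re}\int f$ if the improper integral converges. For $f\in H^2$ it equals $\lim\pi y\operatorname{Re}f(iy)$. For a pair $Z\in(\bar p,p)+H^2\times H^2$, define

$$K(Z)=\mathcal I(pZ_1-\bar pZ_2).$$

The solution of (3.3) has $K(Z)=-\operatorname{Re}\int pRZ_2=\pi\operatorname{Re}(p^2\bar u)+K_0$, where $K_0=-\operatorname{Re}\int Rm_{12,+}$ does not depend on $p$.

A *gauge* is a function $\ell\in i\varphi+H^2$ with $\varphi\in\mathbb R$ and $\operatorname{Re}\ell\in L^1\cap L^\infty$. Replace $Z$ by $(e^{-\ell/2}Z_1,e^{\ell/2}Z_2)$ and $p$ by $pe^{i\varphi/2}$, keeping the same letters. The boundary relation becomes

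$$WZ_1=\bar Z_2-SZ_2,\qquad W=e^{\operatorname{Re}\ell},\quad S=Re^{-i\operatorname{Im}\ell}.\tag{4.1}$$

The function $pZ_1-\bar pZ_2$ changes by $-(\ell-i\varphi)$, plus products of two $H^2$ functions. Therefore

$$K(Z)=\pi\operatorname{Re}\big(p^2\,\overline{e^{i\varphi}u}\big)+K_0-\int\operatorname{Re}\ell\,dk.\tag{4.2}$$

We recover $u$ by subtracting the values of (4.2) at $p$ and $ip$.

### 4.2. The basic inequalities

Consider the following two conditions on a gauge.

**(H₋)** $W\lesssim1$, and there is $g\in H^\infty$ with $\|g\|_\infty\lesssim1$ such that, at almost every $k$, either $w\gtrsim W$ or $\operatorname{Re}(g\bar S)\gtrsim1$.

**(H₊)** $w\lesssim W$, and there is $g\in H^\infty$ with $\|g\|_\infty\lesssim1$ such that, at almost every $k$, either $W\gtrsim1$ or $\operatorname{Re}(gS)\gtrsim1$.

In both conditions the first alternative is automatic where $|r|\le3/4$.

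**Lemma 4.1.** *Let $z\in(\bar p,p)+H^2\times H^2$ and $e\in L^2\times L^2$. Suppose that $z+e$ satisfies (4.1) pointwise, and put $Y=Z-z-e$. Then*

$$K(Z)-K(z)=\mathcal I(e_1z_2-e_2z_1)+\operatorname{Re}\int(e_2Pe_1-e_1Pe_2)+\mathcal Q,\qquad \mathcal Q=\operatorname{Re}\int(Y_2Pe_1-Y_1Pe_2),\tag{4.3}$$

*provided $K(z)$ exists. Under* (H₋), *$\mathcal Q\ge-C\|Pe\|^2$. Under* (H₊), *$\mathcal Q\le C\|Pe\|^2$. Under both, $\|Y\|\lesssim\|Pe\|$.*

*Proof.* Products of $H^2$ functions integrate to zero, so

$$K(Z)-K(z)=\mathcal I\big(z_2(Z_1-z_1)-z_1(Z_2-z_2)\big)=\mathcal I(z_2Z_1-z_1Z_2).$$

Any two pointwise solutions $Z,Z'$ of (4.1) satisfy $\operatorname{Re}(Z_1Z_2'-Z_1'Z_2)=0$. Taking $Z'=z+e$ turns the last expression into $\mathcal I(e_1Z_2-e_2Z_1)$. Since $Z-z=Y+e$ has entries in $H^2$, this is (4.3).

The entries of $Y+Pe$ also lie in $H^2$, and $\int Pe_1\,Pe_2=0$. With $D=\operatorname{Re}\int Y_1Y_2$, we obtain

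$$D=-\operatorname{Re}\int(Y_2Pe_1+Y_1Pe_2),\qquad \mathcal Q=D+2\operatorname{Re}\int Y_2Pe_1=-D-2\operatorname{Re}\int Y_1Pe_2.\tag{4.4}$$

Write $S=|r|\omega^2$ with $|\omega|=1$, and put $\bar\omega Y_1=a_1+ia_2$ and $\omega Y_2=b_1+ib_2$. Since $Y$ satisfies (4.1),

$$Wa_1=(1-|r|)b_1,\qquad Wa_2=-(1+|r|)b_2,\qquad \operatorname{Re}(Y_1Y_2)=a_1b_1-a_2b_2\ge0.$$

Assume (H₋), and let $\Omega$ be the set where its first alternative holds. The last display gives $\operatorname{Re}(Y_1Y_2)\gtrsim\mathbf 1_\Omega|Y_2|^2+b_2^2$. For $h\in H^2$,

$$0=\operatorname{Re}\int gh^2\ge\int\operatorname{Re}(g\bar\omega^2)|h|^2-2\|g\|_\infty\|h\|\,\|\operatorname{Im}(\omega h)\|.$$

Hence $\|h\|\lesssim\|\mathbf 1_\Omega h\|+\|\operatorname{Im}(\omega h)\|$. Taking $h=Y_2+Pe_2$ gives $\|Y_2\|\lesssim\sqrt D+\|Pe\|$. The first formula for $\mathcal Q$ in (4.4) now yields the lower bound.

Under (H₊) we have instead $\operatorname{Re}(Y_1Y_2)\gtrsim W|Y_1|^2+a_1^2$. The same argument, with $\bar\omega$ in place of $\omega$ and $h=i(Y_1+Pe_1)$, gives $\|Y_1\|\lesssim\sqrt D+\|Pe\|$. The second formula for $\mathcal Q$ yields the upper bound.

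The last assertion follows from these two estimates and $D\le\|Y\|\,\|Pe\|$. ∎

### 4.3. Oscillatory integrals

**Lemma 4.2.** *Let $n\gtrsim1$. Let $\psi$ be real on an interval $I$, with $\psi'\gtrsim n/|I|$ and $|\psi^{(j)}|\lesssim_jn|I|^{-j}$ for $j\ge1$. If $f$ is absolutely continuous and supported in $I$, then $F=fe^{i\psi}$ satisfies*

$$\operatorname{dist}_{L^\infty}(F,H^\infty)\lesssim n^{-4/15}[f]_I,\qquad \|PF\|\lesssim|I|^{1/2}n^{-2/3}[f]_I,\qquad \sup_k\Big|\int_{-\infty}^kF\Big|\lesssim\frac{|I|}n[f]_I .$$

*Proof.* We may assume that $|I|=[f]_I=1$ and that $n$ is large. One integration by parts gives the third bound.

Let $h=n^{-4/5}$. Cut $f$ off within distance $O(h)$ of the endpoints, and mollify at scale $h$. The result $f_h\in C_c^\infty(I)$ satisfies

$$\|f-f_h\|_\infty\lesssim h^{1/3},\qquad\|f-f_h\|_{L^{3/2}}\lesssim h,\qquad|f_h^{(j)}|\lesssim h^{-j}.$$

By interpolation, $\|f-f_h\|\lesssim h^{5/6}$. Ten integrations by parts give $|\int f_he^{i\psi+iks}dk|\lesssim(h(n+s))^{-10}$ for $s\ge0$. So $P(f_he^{i\psi})=O(1/n)$ in both $L^2$ and $L^\infty$. ∎

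### 4.4. Global parametrix and error bound

Let $G=(E_-,E_+)$ have length $2A$, let $\Sigma=\mathbb R\setminus\bar G$, and suppose that $S=|r|$ on $G$. Put $\Delta=\big(\frac{k-E_+}{k-E_-}\big)^{1/4}$ with $\Delta(\infty)=1$, and $\Delta_\pm=\frac12(\Delta\pm\Delta^{-1})$. Define

$$z=(\Delta_+\bar p+i\Delta_-p,\ \Delta_+p-i\Delta_-\bar p),\qquad d\mu=\Big(1+\frac A{|X|}\Big)dk.$$

On $\Sigma$ we have $z_1=\bar z_2$. On $G$, $z_1$ is imaginary and $z_2$ is real. Moreover $|z|^2dk\lesssim d\mu$. Since $\Delta_-\sim-A/(2k)$,

$$K(z)=-\pi A\operatorname{Re}(p^2).\tag{4.5}$$

We also allow $G=\emptyset$, with $A=0$, $z=(\bar p,p)$ and $d\mu=dk$.

In each application we write $\ell=2i\theta-i\psi+\ell_1$ with an explicit $\psi$. Then $S=re^{i\operatorname{Re}\psi-i\operatorname{Im}\ell_1}$. There is a set $\mathcal P$ of at most three points, containing the endpoints of $G$, with the following property. On each component of $\Sigma\setminus\mathcal P$, $\psi'$ is a real constant times a product of fixed powers of $|k-a|$, with $a\in\mathcal P\cup G$.

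Take a smooth Whitney partition of unity $\{\chi_I\}$ on $\Sigma\setminus\mathcal P$. Its intervals, called *blocks*, satisfy $|I|\le\operatorname{dist}(I,\mathcal P)\lesssim|I|$, and boundedly many have each dyadic length. Put

$$n(I)=|I|\min_I|\psi'|,$$

so that $|\psi^{(j)}|\lesssim_jn(I)|I|^{-j}$ on $I$. Call $I$ *regular* if

$$n(I)\gtrsim1\qquad\text{and}\qquad[r]_I+[\ell_1]_I\lesssim n(I)^{1/4}.$$

We will always have $n(I)\gtrsim t|I|^2$. Admissibility gives $[r]_I\lesssim1+|I|^{1/2}$, so the bound on $[r]_I$ is automatic.

Let $\mathcal B_+$ be a family of regular blocks on which $\psi'>0$ and $W=1$. Let $\mathcal B_-$ be a family of regular blocks on which $\psi'<0$ and $W=w$. Put $\chi_\pm=\sum_{I\in\mathcal B_\pm}\chi_I$ and

$$\tau=\begin{cases}1-\chi_+-\chi_-&\text{on }\Sigma,\\ \min\{1,\,W+w/W\}&\text{on }G,\end{cases}\qquad
\varepsilon=\Big(\sum_{I\in\mathcal B_+\cup\mathcal B_-}\mu(I)^{1/2}n(I)^{-3/8}\Big)^2+\int\tau\,d\mu.\tag{4.6}$$

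**Proposition 4.3.** *Under* (H₋), *$K(Z)\ge K(z)-C\varepsilon$. Under* (H₊), *$K(Z)\le K(z)+C\varepsilon$.*

*Proof.* We construct a pointwise solution $z+e$ of (4.1). On $\Sigma$ take

$$z+e=\chi_+\,(z_1-Sz_2,\ z_2)+\chi_-\,(z_1,\ z_2+\bar Sz_1).$$

On $G$ take $z+e=0$ where $\tau=1$, and elsewhere

$$z+e=\Big(z_1+\frac{1-|r|}Wz_2,\ \ z_2-\frac W{1+|r|}z_1\Big).$$

Then $e=e^o+e^n$, where $e^o=(-\chi_+Sz_2,\ \chi_-\bar Sz_1)$ and $|e^n|\le\tau|z|$. In particular,

$$\|e^n\|^2+\int|e^n||z|\lesssim\varepsilon.$$

Let $e_I$ be the contribution of a block $I$ to $e^o$. Its phase is increasing, and $|z|+|I||z'|\lesssim(\mu(I)/|I|)^{1/2}$ on $I$. With $n=n(I)$, Lemma 4.2 gives

$$\|Pe_I\|\lesssim\mu(I)^{1/2}n^{-5/12},\qquad\Big|\int e_Iz_j\Big|\lesssim\mu(I)n^{-3/4},\qquad\sup_k\Big|\int_{-\infty}^ke_I\Big|\lesssim(|I|\mu(I))^{1/2}n^{-3/4}.$$

The first two bounds show that $\|Pe\|^2$ and the first term of (4.3) are $O(\varepsilon)$.

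It remains to bound $\int e_2Pe_1$; the term $\int e_1Pe_2$ is handled in the same way. We have

$$\int e_2Pe_1=\int e_2^nPe_1+\int e_1^n(e_2^o-Pe_2^o)+\int e_2^oPe_1^o .$$

The first two integrals are $O(\varepsilon)$. Blocks $I\in\mathcal B_+$ and $J\in\mathcal B_-$ are separated by a point of $\mathcal P$, so their distance is at least $|I|+|J|$. Integrating by parts in each variable and using the third bound gives

$$\Big|\iint\frac{e_I(s)e_J(k)}{s-k}\,ds\,dk\Big|\lesssim\mu(I)^{1/2}n(I)^{-3/4}\,\mu(J)^{1/2}n(J)^{-3/4}.$$

The sum over $I$ and $J$ is $O(\varepsilon)$. Now apply Lemma 4.1. ∎

### 4.5. Construction of the multipliers

For an endpoint $E$ of $G$, let $J_E(d)$ be the interval of length $d$ in $\Sigma$ adjacent to $E$. Assume that $S$ is continuous at each endpoint, and that for some $\delta_E>0$,

$$[\psi]_J+[r]_J+[\ell_1]_J\lesssim1,\qquad J=J_E(8\delta_E).\tag{4.7}$$

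Let $T=S$ or $T=\bar S$. Call a regular block *increasing* if $\psi'>0$ in the first case, or $\psi'<0$ in the second. Let $\mathcal B$ be a family of increasing blocks, let $\chi=\sum_{I\in\mathcal B}\chi_I$, and let $L\ge8$.

An endpoint $E$ is *passive* if $\chi=0$ on $J_E(8\delta_E)$. We then put $d_E=\delta_E$.

An endpoint $E$ is *active* if the following hold with $d_E=L\delta_E$:

- on $J_E(16d_E)$ we have $|\psi'|\asymp(c_1+c_2|k-E|)\,|k-E|^{-1/2}$ for some $c_1,c_2\ge0$;
- all blocks meeting $J_E(8d_E)\setminus J_E(\delta_E)$ are increasing;
- a block meeting $J_E(8d_E)$ belongs to $\mathcal B$ exactly when it is not contained in $J_E(d_E)$.

**Lemma 4.4.** *There is an $\epsilon>0$, independent of $L$, with the following property. Suppose that each endpoint is active or passive, with $d_E\le A$. Suppose also that $|r|\ge1-\epsilon$ on $G$ and on each $J_E(16d_E)$, and that*

$$\sum_{I\in\mathcal B}n(I)^{-1/60}\le\epsilon.$$

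*Then some $g\in H^\infty$ with $\|g\|_\infty\lesssim_L1$ satisfies $\operatorname{Re}(g\bar T)\gtrsim_L1$ on $G$, on each $J_E(d_E)$, and on $\{\chi=1,\ |r|\ge3/4\}$.*

*Proof.* We first change the phase of $T$ near each endpoint. On $J_E(16d_E)$ write $T=|r|e^{i\Psi}$ with $\Psi(E)=0$. Let $\vartheta$ increase smoothly from $0$ to $1$ as $|k-E|$ goes from $2d_E$ to $4d_E$. Replace $\Psi$ by

$$\Psi_1=(1-\vartheta)\,B\operatorname{sgn}(k-E)\sqrt{|k-E|}+\vartheta\Psi .$$

At a passive endpoint take $B=0$. At an active one, let $B\sqrt{4d_E}$ be the variation of $\psi$ on $J_E(2d_E)$. Call the resulting function $T_1$.

The difference $\Psi-\Psi_1$ is continuous, is supported in the closure of $J=J_E(4d_E)$, and has $[\Psi-\Psi_1]_J\lesssim_L1$. It is therefore Hölder continuous at that scale, and its Hilbert transform is $O_L(1)$. Hence $T/T_1=\mathcal O/|\mathcal O|$ for an outer function with $|\mathcal O|\asymp_L1$. It suffices to find a multiplier for $T_1$ and multiply it by $\mathcal O$.

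Let $E$ be active. Take $E=E_+$ and $T=S$, and normalize $\psi(E)=0$; the other cases differ only in signs. The blocks of $\mathcal B$ meeting $J_E(8d_E)$ have $n(I)\asymp n_E:=B\sqrt{d_E}$. Where $\vartheta'\ne0$ we have $\psi\ge B\sqrt{k-E}$. So on these blocks the phase

$$(1-\vartheta)B\sqrt{k-E}+\vartheta\psi$$

satisfies the hypotheses of Lemma 4.2 with $n=n_E$. Summing the oscillations over the blocks nearer to $E$, and using (4.7), gives $|\Psi-\psi|\lesssim n_E^{1/4}$. Thus the amplitude $|r|e^{i\vartheta(\Psi-\psi)}$ has seminorm $O(n_E^{1/4})$. These constants do not depend on $L$. As $\frac14-\frac4{15}=-\frac1{60}$, Lemma 4.2 shows that $\chi T_1$ is within $O(\epsilon)$ of $H^\infty$.

For an active endpoint put $g_E=e^{iB\sqrt{k-E}}$ if $E=E_+$, and $g_E=e^{-B\sqrt{k-E}}$ if $E=E_-$. Then $g_E\in H^\infty$, and $g_E=e^{i\Psi_1}$ on $J_E(2d_E)$. On the side of $E$ that contains $G$, the function $g_E$ is positive, and it is $O(\epsilon)$ beyond the other endpoint.

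Let $\chi^E$ equal $\chi$ on $J_E(8d_E)$, equal $1$ beyond that interval, and vanish on the side of $G$. Lemma 4.2, applied on dyadic intervals, shows that $\chi^Eg_E$ is within $O(\epsilon)$ of $H^\infty$. Consequently

$$g_1=\chi T_1+\sum_{E\text{ active}}(1-\chi^E)g_E$$

is within $O(\epsilon)$ of some $g_2\in H^\infty$.

On $G$, and on $J_E(d_E)$ for passive $E$, we have $g_1\ge0$ and $T_1=|r|$. On the other sets in the statement, $g_1=T_1+O(\epsilon)$. So $\frac14+g_2$ is a multiplier for $T_1$ when $\epsilon$ is small. ∎

## 5. Proof of Theorem 2.2

Let $N=tA^2$. We have $N\ge\nu/2$ and $A\ge(4-\xi)/6$. So if $\eta$ is small and $t$ is large, then throughout $\mathcal M$ the number $N$ is as large as we wish, and $|r|$ is as close to $1$ near $G$ as we wish. The constants in Sections 5.1–5.3 do not depend on small $\eta$.

### 5.1. The $g$-function

Put $A_0=\frac A2-\frac\nu{4tA}\in[0,A/2]$. There are two cases in (2.5):

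- if $\xi\le4-4\sqrt{\nu/(2t)}$, then $E_-=-1$ and $6tA^2+(\xi-4)tA=\nu$;
- otherwise $\kappa=-\xi/4$ and $A_0=0$.

In both cases $\xi=-4(\kappa+A_0)$, $E_-\le-1$ and $E_+\le1$. Define

$$\psi=4t(k-E_+)X+2\nu\Big(\frac XA-\log\frac{k-\kappa+X}A\Big),\qquad\text{so that}\qquad\psi'=\frac{8t(k-E_+)(k-E_--A_0)}X .$$

At infinity,

$$\psi'=2\theta'-2\nu/k+O(k^{-2}).\tag{5.1}$$

At distance $d$ from $E_\pm$ in $\Sigma$, we have $\pm d\,\psi'\asymp n_\pm(d)$, where

$$n_+(d)=td\sqrt{d(A+d)},\qquad n_-(d)=t(A_0+d)\sqrt{d(A+d)}\ \ge\ n_+(d).$$

Define $\delta_\pm$ by $n_\pm(\delta_\pm)=1$. Then $\delta_-\le\delta_+\asymp AN^{-2/3}$. On $G$, with $k=\kappa+A\cos\phi$ and $0<\phi<\pi$,

$$\operatorname{Im}\psi=-4N(1-\cos\phi)\sin\phi-2\nu(\phi-\sin\phi).\tag{5.2}$$

### 5.2. The gauge

In (2.3), replace $w$ on $(E_--\delta_-,E_-)$ by the constant $w(E_--\delta_-)$. By Lemma A.1(a), the resulting $\ell$ is a gauge with $S=|r|$ on $G$. At distance $d<\delta_-$ from $E_-$, the change in $\log w$ is $O(\log(\delta_-/d))$. So $\varphi$ changes by

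$$O\big(\sqrt{\delta_-/A}\big)=O(N^{-1/3}).\tag{5.3}$$

Let $\mathcal H$ be the operator in (A.1). A residue calculation and (5.1) give $\mathcal H(2i\theta'\mathbf 1_G)=2i\theta'-i\psi'-2i\nu/X$. Hence

$$\ell_1'=\mathcal H\big(i(\arg r)'\mathbf 1_G+(\log w)'\mathbf 1_{k<E_--\delta_-}\big)+\frac{2\pi\nu}{\pi iX}.$$

In both cases of Section 5.1, the distance from $E_--A$ to $-1$ is comparable to $|\xi-4|+\sqrt{\nu/t}$. The choice of $\nu$ and property 4 of admissibility therefore give

$$|2\pi\nu+\log w(E_--A-d)|\lesssim\log(2+\nu)+\log(2+d/A),\qquad d\ge0.\tag{5.4}$$

Let $I$ be an interval whose length and distance from the nearer endpoint $E_\pm$ are both comparable to some $d\ge\delta_\pm$. We also allow $I=[E_\pm-8\delta_\pm,E_\pm+8\delta_\pm]$, with $d=\delta_\pm$. Lemma A.1(b),(c) and (5.4) yield

$$[\ell_1]_I\lesssim1+d^{1/3}+\sqrt{\frac d{A+d}}\,\big(\log N+\log(2+d/A)\big)\lesssim n_\pm(d)^{1/4}.\tag{5.5}$$

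The last step uses $n_\pm(d)\ge N\max\{(d/A)^{3/2},(d/A)^2\}$.

Take $\mathcal P=\{E_-,E_+\}$. By (5.5), condition (4.7) holds, and all blocks not contained in the intervals $J_{E_\pm}(\delta_\pm)$ are regular. These blocks form $\mathcal B_\pm$.

### 5.3. Estimates on $G$

On $G$ we have $\log W=\operatorname{Im}\psi+\operatorname{Re}\ell_1$. For $d=|k-E_\pm|\le A$, summing (5.5) over dyadic intervals gives

$$|\ell_1(k)-\ell_1(E_\pm)|\lesssim1+n_\pm(d)^{1/4}.\tag{5.6}$$

On the right half of $G$, (5.2) gives $\operatorname{Im}\psi\le-cn_+(d)$, and $\operatorname{Re}\ell_1(E_+)=0$.

On the left half, (5.2) gives

$$\operatorname{Im}\psi\le-cN\sqrt{d/A}-\nu\le-c'n_-(d)-\nu.$$

Also $W(E_-)\lesssim w(E_--A)$, so (5.4) gives $\operatorname{Re}\ell_1(E_-)=2\pi\nu+\log W(E_-)\le\nu+C$.

By (5.6), we conclude that $W\lesssim e^{-cn_\pm(d)}$ on the respective halves.

Next we bound $w/W$. The function $w$ vanishes on $G$ unless $E_-<-1$. In that case $A_0=0$, $n_-=n_+$ and $(\operatorname{Im}\psi)'=8t|X|$. With $d=k-E_-\in(0,2A)$, (5.6) gives

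$$\log W(k)-\log W(E_-)\ge cn_+(d)-C.$$

Since $w\lesssim W(E_-)$ on $G$, we get $w/W\lesssim e^{-cn_+(d)}$.

Thus $w\lesssim W\lesssim1$ on $\mathbb R$. On $G$ we have $\tau\lesssim e^{-cn_+(d)}$, where $d$ is the distance to the nearer endpoint.

### 5.4. Conclusion

By Section 5.3, $\int\tau\,d\mu\lesssim\sqrt{A\delta_+}$. A block of length $d$ has $\mu(I)\asymp\sqrt{d(A+d)}$ and $n(I)\gtrsim td\,\mu(I)$. Its term in (4.6) is $O((Ad)^{1/4})$ for $d\le\delta_+$, and $O((A\delta_+)^{1/4}(\delta_+/d)^{1/4})$ for $d\ge\delta_+$. Hence

$$\varepsilon\lesssim\sqrt{A\delta_+}\asymp AN^{-1/3}.$$

To obtain (H₋), apply Lemma 4.4 with $T=S$, with $E_-$ passive and $E_+$ active. Let $\mathcal B$ consist of the blocks to the right of $E_+$ not contained in $J_{E_+}(L\delta_+)$. Then $\sum n(I)^{-1/60}\lesssim L^{-1/120}$. Fix $L$ large, then $\eta$ small. The lemma supplies $g$ on $(E_--\delta_-,\infty)\cap\{|r|\ge3/4\}$, and $w=W$ to the left of $E_--\delta_-$.

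Condition (H₊) follows in the same way, with $T=\bar S$ and the roles of the endpoints exchanged. Here $W=1$ to the right of $E_+$.

Proposition 4.3, (4.2) and (4.5) now give $|e^{i\varphi}u+A|\lesssim AN^{-1/3}$. Together with (5.3), this proves the theorem. ∎

## 6. Proof of Theorem 2.3

Constants may now depend on $\eta$.

### 6.1. The gauge

Take $G=\emptyset$, $\mathcal P=\{k_0\}$, $\psi=2\theta$, and $\ell=\ell_1$ from Section 2.3.2. Then $\varphi=0$. For $k<k_0+\eta/8$ we have $w\gtrsim1$, and $(\log w)'$ is bounded in $L^{3/2}$ there. By the M. Riesz theorem,

$$\ell'-\frac{2i\nu_0}{k-k_0}\quad\text{is bounded in }L^{3/2}(\mathbb R).\tag{6.1}$$

Let $\zeta=\sqrt t\,(k-k_0)$. Use a fixed dyadic partition in $\zeta$, symmetric under $\zeta\mapsto-\zeta$. Then $n(I)\asymp\zeta^2$ on each block. The blocks in $|\zeta|\ge1$ are regular, and we take them as $\mathcal B_\pm$. This gives $\varepsilon\lesssim t^{-1/2}$.

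Condition (H₊) holds with $g=0$. Condition (H₋) follows from Lemma 4.4, applied to the blocks that meet $[k_0+\eta/8,\infty)$.

### 6.2. The local limit

Consider a sequence in $\mathcal R$ along which $t\to\infty$ and $\rho\to\rho_*$. Then $|\rho_*|<1$; let $\nu_*$ be the limit of $\nu_0$. By (6.1), pointwise for $\zeta\neq0$,

$$S\to\rho_*e^{4i\zeta^2}|\zeta|^{-2i\nu_*},\qquad W\to1-|\rho_*|^2\mathbf 1_{\zeta<0}.\tag{6.2}$$

We claim that $\sqrt t\,(K(Z)-K(z))$ tends to a number $K_*(\rho_*,p)$ that depends on nothing else.

Write (4.3) in the variable $\zeta$. By the proof of Proposition 4.3, the blocks in $|\zeta|>\zeta_0$ contribute $O(\zeta_0^{-1/4})$ to the first two terms and to $Pe$ in $L^2$. The remaining part of $e$ converges in $L^2$ by (6.2). So the first two terms converge, and $Pe$ converges in $L^2$, to limits determined by $\rho_*$ and $p$.

By Lemma 4.1, $Y$ is bounded in $L^2(d\zeta)$. Any weak limit satisfies (4.1) with the coefficients (6.2), and has $PY=-\lim Pe$. The difference $Y'$ of two weak limits has entries in $H^2$, so

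$$0=\operatorname{Re}\int Y_1'Y_2'\ge(1-|\rho_*|)\|Y_2'\|^2 .$$

Thus $Y'=0$. Hence $Y$ converges weakly, $\mathcal Q$ converges, and the claim follows.

The map

$$(Y_1,Y_2)(\zeta)\mapsto\big(-i\overline{Y_2(-\zeta)},\ i\overline{Y_1(-\zeta)}\big)$$

preserves the limiting relation and commutes with $P$. Applied to the limits of $z$, $e$ and $Y$, it replaces $p$ by $ip$ and reverses the sign of each term in (4.3). So $K_*(\rho_*,ip)=-K_*(\rho_*,p)$. By (4.2),

$$K_*(\rho_*,p)=\lim\pi\operatorname{Re}\big(p^2\sqrt t\,\bar u\big).\tag{6.3}$$

The same argument applies, with $g=0$, to any Schwartz function $r$ with $\sup|r|<1$. Choose one with $|r(0)|=|\rho_*|$, and take $x=0$. Because of the factor $t^{i\nu_0}$ in (2.6), there are times tending to infinity at which $\rho=\rho_*$. Then (F2) and (6.3) identify the limit:

$$K_*(\rho_*,p)=\pi\operatorname{Re}\big(p^2\,\overline{V(\rho_*)}\big).\tag{6.4}$$

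So $\sqrt t\,u\to V(\rho_*)$ along the original sequence. Every sequence in $\mathcal R$ with $t\to\infty$ has a subsequence of this kind, and $V$ is continuous. The convergence is therefore uniform. ∎

## 7. Proof of Theorem 2.4

Near $\xi=-2$ we use one gauge for the lower bound and another for the upper bound.

### 7.1. Two gauges

Let $\sigma=k_0-1$, so that $4\sigma\le-2-\xi\le6\sigma$. Take $\mathcal P=\{-1,1,k_0\}$ and

$$\psi=2(x+2tk)X,\qquad \psi'=\frac{8t(k-k_0)(k+1/(2k_0))}X .$$

The term $2i\theta$ in $f$ contributes exactly $2i\theta-i\psi$ to (2.3). On every block,

$$n(I)\asymp t\,|k-k_0|\,\mu(I).\tag{7.1}$$

Let $\Lambda=\log(3/\sigma_t)$, and let $M$ be a large constant. Define $\delta_\pm$, $d_0$ and $\sigma_*$ by

$$t(\sigma+\delta_+)\sqrt{\delta_+}=tk_0\sqrt{\delta_-}=1,\qquad td_0^2=M\Lambda^4\sqrt{\sigma_*},\qquad\sigma_*=\min\{1,\sigma+d_0\}.$$

Then $d_0\to0$, $\sigma_*\gtrsim\sigma_t$, and

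$$\sigma_*\ge d_0\ge(M\Lambda^4/t)^{2/3}\ge(M\Lambda^4)^{2/3}\delta_\pm .\tag{7.2}$$

Let $\tilde w$ be obtained from $w$ by making it constant on the intervals $J_{\pm1}(\delta_\pm)$, continuously. In (2.3) take $f=\vartheta\log\tilde w$ on $\Sigma$. The cutoff $\vartheta$ equals $1$ for $k<-1$, and for $k>1$ it is chosen as follows.

- *Lower gauge.* $\vartheta$ decreases smoothly from $1$ to $0$ on $[k_0+4d_0,k_0+8d_0]$.
- *Upper gauge.* If $\sigma\ge32d_0$, then $\vartheta$ decreases smoothly from $1$ to $0$ on $[k_0-8d_0,k_0-4d_0]$. Otherwise $\vartheta=0$ for $k>1$.

Since $f\le0$ on $\Sigma$, the integral over $\Sigma$ contributes nonpositively to $\operatorname{Re}\ell$ on $G$. The contribution of $\arg r$ is bounded, by Lemma A.1(b). So in both gauges

$$W\lesssim\exp\big(2t(\xi+2k)\sqrt{1-k^2}\big)\quad\text{on }G.$$

Therefore $w\lesssim W\lesssim1$ on $\mathbb R$, and

$$\int_G\tau\,d\mu\lesssim\sqrt{\delta_+}+\sqrt{\delta_-}\lesssim\frac1{t\sigma_t}.\tag{7.3}$$

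We use two kinds of blocks. Those in $(1,k_0)$ are used only when $\sigma\ge32d_0$.

- *Stationary blocks* meet $(1+\sigma/2,\infty)$ and lie at distance $d\ge d_0$ from $k_0$.
- *Edge blocks* lie in $k<-1$ or in $(1,1+\sigma/2]$, and are not contained in $J_{\pm1}(\delta_\pm)$. For them, $d$ is the distance to $G$.

In both cases $|I|\asymp d$. By (7.1) and (7.2), stationary blocks have $n(I)\gtrsim M\Lambda^4(d/d_0)^{3/2}$, and edge blocks have $n(I)\gtrsim1+\Lambda^4\sqrt{d/\sigma_*}$.

By Lemma A.1(b),(c), the terms $(\arg r)'$ and $\vartheta(\log\tilde w)'$ contribute $O(1+d^{1/3})$ to $[\ell_1]_I$. The remaining term $\vartheta'\log w$ is $O(\Lambda/d_0)$ on an interval of length $4d_0$. By (A.2) and the M. Riesz theorem, it contributes at most a constant times

$$\Lambda\,\frac{|I|}{\max_I|X|}\cdot\frac{X(k_0+d_0)}{d_0+\operatorname{dist}(I,k_0)}.$$

This is $O(\Lambda)$ on stationary blocks. It is $O(\Lambda\min\{1,\sqrt{d/\sigma_*}\})$ on edge blocks, and also on $J_{\pm1}(8\delta_\pm)$ with $d=\delta_\pm$. Hence all these blocks are regular and (4.7) holds, with constants independent of $M$.

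### 7.2. Proof of (2.8)

For the lower gauge, apply Lemma 4.4 with $T=S$ and both endpoints passive. Let $\mathcal B$ consist of the stationary blocks to the right of $k_0$. On the part of $\Sigma$ where neither $\chi=1$ nor $k\in J_{\pm1}(\delta_\pm)$, we have $W=w$. So (H₋) holds for large $M$.

For the upper gauge, take $T=\bar S$. Let $-1$ be active. Let $+1$ be active if $\sigma\ge32d_0$, and passive otherwise. Let $\mathcal B$ consist of all edge and stationary blocks to the left of $k_0$ that are not contained in $J_{\pm1}(L\delta_\pm)$. Then

$$\sum_{I\in\mathcal B}n(I)^{-1/60}\lesssim L^{-1/120}+M^{-1/60}.$$

Fix $L$ large, and then $M$ so large that $16L\delta_\pm\le d_0$. Lemma 4.4 applies, and $W=1$ on the rest of $\Sigma$. So (H₊) holds.

In each gauge, let $\mathcal B_\pm$ consist of the edge blocks and the stationary blocks with $d\ge8d_0$. Put

$$\mu_0=d_0/\sqrt{\sigma_*}\asymp\Lambda^2t^{-1/2}\sigma_*^{-1/4}.$$

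Then $\int_\Sigma\tau\,d\mu\lesssim\mu_0+\sqrt{\delta_+}+\sqrt{\delta_-}$. By (7.1),

$$\mu(I)n(I)^{-3/4}\lesssim\begin{cases}\mu_0\,(d_0/d)^{1/2}&\text{on stationary blocks},\\ (d(1+d))^{1/8}\,\big(t(\sigma+d_0+d)\big)^{-3/4}&\text{on edge blocks}.\end{cases}$$

The second bound decays geometrically on both sides of $d\asymp\sigma+d_0$. Its maximum is $O(t^{-3/4}\sigma_*^{-5/8})=O(\mu_0)$. With (7.3), we get $\varepsilon\lesssim\mu_0+(t\sigma_t)^{-1}$.

Finally we compare the gauges. Adding to $f$ a function $h$ with bounded support in $\Sigma$ changes $\varphi$ by $\frac1\pi\int h/X$, and changes $\int\operatorname{Re}\ell$ by $\int sh/X$. Both facts follow by expanding (2.3) at infinity. Each of our two functions $f$ differs from the one in (2.3) by an $h$ with

$$\int|h|\,d\mu\lesssim\Lambda\mu_0+(t\sigma_t)^{-1}\lesssim\varepsilon_0:=\Lambda^3t^{-1/2}\sigma_t^{-1/4}.$$

Apply the two halves of Proposition 4.3 in their respective gauges, and return to the parameter $p$ of (3.3). With $\ell$ as in (2.3), we obtain

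$$\Big|\pi\operatorname{Re}\big(p^2(\bar u-\bar U)\big)+K_0-\int\operatorname{Re}\ell\Big|\lesssim\varepsilon_0\qquad\text{for all }|p|=1.$$

Subtracting the cases $p$ and $ip$ proves (2.8).

### 7.3. Proof of (2.9)

Now $\sigma\gtrsim1$, and we use the single gauge with $\vartheta=\mathbf 1_{k<k_0}$. The jump of $f$ at $k_0$ contributes

$$\frac{2i\nu_0X(k_0)}{X(k)(k-k_0)}$$

to $\ell_1'$. So $[\ell_1]_I\lesssim1+|I|^{1/3}$ on the blocks, and $\ell_1-2i\nu_0\log(k-k_0)$ is uniformly Hölder continuous near $k_0$. Using $\tilde w$ in place of $w$ changes $\varphi$ and $\rho$ by $O(1/t)$.

Both (H₋) and (H₊) hold as in Section 7.2. No stationary blocks are needed for this, because $w\asymp W\asymp1$ for $k\ge1+\sigma/4$.

Since $\psi''(k_0)=8t_*$ and $t_*\asymp t$, the limits (6.2) hold along subsequences in the variable $\zeta=\sqrt{t_*}(k-k_0)$. Near $k_0$, use the partition of Section 6.1. The edge blocks, the intervals $J_{\pm1}(\delta_\pm)$ and $G$ contribute $O(t^{-3/4})$ to (4.6), so they disappear after rescaling.

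The argument of Section 6.2 therefore applies, with $z_2(k_0)$ in place of $p$. The limit $K_*$ is homogeneous of degree two in this number, so (6.4) gives

$$K(Z)-K(z)=\pi t_*^{-1/2}\operatorname{Re}\big(z_2(k_0)^2\,\overline{V(\rho)}\big)+o(t^{-1/2}).$$

By (4.2) and (4.5),

$$e^{i\varphi}u=-1+t_*^{-1/2}\big(\Delta_+^2V-\Delta_-^2\bar V\big)+o(t^{-1/2}),$$

where $\Delta_\pm^2=\frac12(k_0/X(k_0)\pm1)$. This is (2.9). ∎

## 8. Proof of Theorem 2.5

For $\xi\le-2$, the error in (2.8) is $O(t^{-1/3}\log^3t)$. For $-2\le\xi\le4+t^{-1/4}$ we have $tA^2\gtrsim\log t$, and Theorem 2.2 applies. Theorem 2.3 covers $\xi\ge4+\eta$ for any fixed $\eta$.

Suppose that $t^{-1/4}\le\xi-4\le\eta$ with $\eta$ small. Then $\kappa=-\xi/4$ and $2tA^2=\nu$. Let $\nu_0$ and $\rho$ be as in Section 2.3.2, so that $\nu_0=\nu+O(1)$. Put

$$D(y)=\log w(\kappa-y)+2\pi\nu_0\mathbf 1_{y<1}.$$

Then $|D(y)|\lesssim y/(\xi-4)$ for $0<y<1$, and (2.6) gives

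$$\arg\rho=\arg r(\kappa)+2\theta(\kappa)+\nu_0\log t-\frac1\pi\int_0^\infty\frac{D(y)}y\,dy.$$

Up to $O(A/(\xi-4))=o(1)$, the last two terms of (2.4) equal

$$\arg r(\kappa)+2\nu_0\log\frac2A-\frac1\pi\int_0^\infty\frac{D(y)}y\,dy.$$

Hence

$$\varphi=\arg\rho+\nu+\nu_0\log(8/\nu)+o(1)=\arg\rho+\nu_0+\nu_0\log(8/\nu_0)+O(1/\nu)+o(1).$$

Stirling's formula gives $\frac\pi4+\arg\Gamma(i\nu_0)=\nu_0\log\nu_0-\nu_0+O(1/\nu_0)$. Comparing with (2.7), we find $U=t^{-1/2}V(\rho)\,(1+O(1/\nu)+o(1))$.

By Theorem 2.2, the upper limit of the supremum in Theorem 2.5 is therefore $O((\log(1/\eta))^{-1/3})$. Let $\eta\to0$. ∎

## 9. Proof of Theorem 2.6

(a) Let $x=4t+y\sqrt{t\log t}$ with $y$ bounded. Then $\nu\sim\frac\gamma{4\pi}\log t$, and Theorem 2.2 gives

$$\sqrt{\frac t{\log t}}\,|u|\to\max\bigg\{\frac{\sqrt{y^2+6\gamma/\pi}-y}{12},\ \sqrt{\frac\gamma{8\pi}}\bigg\}.\tag{9.1}$$

For $\gamma=1/2$ this is (1.3). The limit is unchanged by the transformation that restores $\alpha$ and $\beta$.

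(b) Since $u_0$ is real, the functions $\phi_\pm=\phi_1\pm\phi_2$ satisfy

$$\phi_+'=u_0\phi_+-ik\phi_-,\qquad\phi_+''=(u_0^2+u_0'-k^2)\phi_+\qquad(x<0).$$

For our datum, $u_0^2+u_0'=1+2/(1-x)^2$. Up to a factor depending only on $k$, the Jost solution therefore has $\phi_+=e^{-i\lambda x}(\lambda+i/(1-x))$. As $u_0(0^-)=3/2$ and $\Phi(0,k)=\mathbb I$, we get

$$r=\frac{\mathfrak m-1}{\mathfrak m+1},\qquad\mathfrak m=\frac{\phi_-(0)}{\phi_+(0)}=\frac{k(\lambda+i/2)}{(\lambda+i)^2}.$$

The function $\mathfrak m$ is bounded and analytic in $\mathbb C_+$, and equals $1+O(1/k)$ at infinity. Its real part is $0$ on $[-1,1]$ and $(\lambda/k)^3$ elsewhere on $\mathbb R$. So $\operatorname{Re}\mathfrak m\ge0$ in $\mathbb C_+$, and $r$ is analytic there and continuous up to $\mathbb R$. For $|k|>1$,

$$w=\frac{4(\lambda/k)^3}{|1+\mathfrak m|^2}.$$

Thus $r$ is admissible of order $3/2$, and Theorem 2.1(b) gives a solution $u$.

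To check its initial value, define

$$m=\Phi\begin{pmatrix}1&0\\-r&1\end{pmatrix}e^{ikx\sigma_3}\ \text{ in }\mathbb C_+,\qquad m(k)=\sigma_1\overline{m(\bar k)}\sigma_1\ \text{ in }\mathbb C_-.$$

Here $\Phi$ is entire in $k$, and multiplication verifies (2.1) at $t=0$. In $\mathbb C_+$ the first column is the explicit function $e^{ikx}\phi(x)/\phi_1(0)$. The second solves a Volterra equation on a finite interval with smooth coefficients. One integration by parts gives $m=\mathbb I+O(1/k)$, and $2ikm_{12}\to u_0(x)$ as $k\to i\infty$ for $x\ne0$. Hence $u(\cdot,0)=u_0$.

Formula (9.1) with $\gamma=3/2$ and $y=0$ gives the limit $\sqrt3/(4\sqrt\pi)$. ∎

## Appendix A. Bounds for a Cauchy integral

Let $G\subset[-2,2]$, and define

$$\mathcal Hh(k)=\frac1{\pi iX(k)}\int_{\mathbb R}\frac{X(s)h(s)}{s-k}\,ds,\qquad\|h\|_I=|I|^{1/3}\|h\|_{L^{3/2}(I)}.\tag{A.1}$$

Throughout, $I$ is an interval with $|I|\lesssim A+\operatorname{dist}(I,G)$. On such an interval the $L^{12/7}$ mean of $1/|X|$ is $O(1/\max_I|X|)$. Hölder's inequality gives

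$$\|H/X\|_I\lesssim\frac{|I|}{\max_I|X|}\Big(\frac1{|I|}\int_I|H|^{12}\Big)^{1/12},\qquad\frac{|I|}{\max_I|X|}\lesssim\sqrt{\frac{|I|}{A+|I|}}.\tag{A.2}$$

**Lemma A.1.**

(a) *Let $f\in L^1$ be real on $\Sigma$ and imaginary on $G$. Suppose it is absolutely continuous on $G$ and on each component of $\Sigma$, with piecewise derivative $f'\in L^1\cap L^{3/2}$. Then the integral in (2.3) defines a gauge $\ell$, continuous up to $\mathbb R$, with $\varphi=\frac1\pi\int f/X$. It satisfies $\operatorname{Re}\ell=f$ on $\Sigma$, $i\operatorname{Im}\ell=f$ on $G$, and $\ell'=\mathcal Hf'$.*

(b) *If $h$ is supported in $\bar G\cup\{|s|\ge3\}$, then*

$$\|\mathcal Hh\|_I\lesssim(1+|I|^{1/3})(\|h\|_{L^1}+\|h\|_{L^{3/2}}).$$

(c) *Let $E$ be an endpoint of $G$, and let $0<\delta\le A$. Let $h$ be supported in the component of $\Sigma\cap[-3,3]$ adjacent to $E$, with $|h(s)|\lesssim(\delta+|s-E|)^{-1}$. If $|I|\lesssim d:=\delta+\operatorname{dist}(I,E)$, then for every constant $b$,*

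$$\Big\|\mathcal Hh+\frac b{\pi iX}\Big\|_I\lesssim1+\sqrt{\frac{|I|}{A+|I|}}\ \Big|\,b+\int_{|s-E|\ge A+d}h\,ds\Big|.$$

*Proof.* (a) The function $f$ is piecewise Hölder continuous, and $f/X$ is real. The boundary relations and continuity follow from the Plemelj formulas and the endpoint behavior of Cauchy integrals [14, §29]. Moreover,

$$\ell(k)-i\varphi=\frac1{\pi i}\int\frac{X(k)-k+s}{X(s)}\,\frac{f(s)}{s-k}\,ds .$$

Split $f$ by a smooth cutoff. The compactly supported part gives a bounded function that is $O(1/k)$. The other part gives Cauchy transforms of $L^2$ functions, with bounded analytic coefficients. So $\ell-i\varphi\in H^2$.

The formula for $\ell'$ follows by integrating by parts with

$$\partial_k\frac{X(k)}{X(s)(s-k)}=-\partial_s\frac{X(s)}{X(k)(s-k)}.$$

There are no boundary terms, since $X(E_\pm)=0$ and $f(\pm\infty)=0$.

(b) Suppose first that $h$ is supported in $\bar G$. The Hilbert transform is bounded on $L^{3/2}(|k|^{-3/4}dk)$ [12]. Localizing at the two endpoints and rescaling, we bound the $L^{3/2}$ norm of $\mathcal Hh$ on $|k-\kappa|\le3A$ by $C\|h\|_{L^{3/2}}$. Outside this interval, $|\mathcal Hh|\lesssim A\|h\|_{L^1}|k-\kappa|^{-2}$, which gives the same bound.

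If $h$ is supported in $|s|\ge3$, then $(X(s)-X(k))/(s-k)$ is bounded. Therefore

$$\mathcal Hh=\frac1{\pi i}\int\frac{h(s)}{s-k}\,ds+O\big(\|h\|_{L^1}/|X|\big).$$

Apply the M. Riesz theorem and (A.2).

(c) By (A.2) for constant $H$, we may assume that the expression between the absolute value signs vanishes. Enlarge $I$ so that $|I|\asymp d$, changing $d$ only by a bounded factor. By (A.2), it suffices to show that

$$H(k)=b+\int\frac{X(s)h(s)}{s-k}\,ds$$

has $L^{12}$ mean $O(\sqrt{1+A/d})$ on $I$.

Put $d'=\delta+|s-E|$, so that $|Xh|\lesssim\sqrt{1+A/d'}$. Split the integral into four ranges, with $C$ large.

- For $d'\le d/C$, use $|s-k|\gtrsim d$.
- For $d/C\le d'\le Cd$, use the M. Riesz theorem in $L^{12}$.
- For $Cd\le d'\le C(A+d)$, use $|s-k|\gtrsim d'$.
- For $d'\ge C(A+d)$, use $X(s)/(s-k)=1+O((A+d)/d')$.

Each of the first three ranges contributes $O(\sqrt{1+A/d})$. The last contributes $-b+O(1)$. ∎
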